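\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\cR{\mathcal R}
\def\cB{\mathcal B}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cS{\mathscr S}
\def\SB{\cS(\cB)}
\def\OSL{\cO_{q^2}(\mathrm{SL}(2))}
\def\ot{\otimes}

\begin{document}

\title{The stated skein algebra of the bigon, one arc at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Costantino and L\^e that the stated skein
algebra of the bigon and $\OSL$ are isomorphic dual quasitriangular Hopf algebras.
The isomorphism is written as a product over the components of a crossingless
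diagram, and three identities between $2\times2$ matrices show that it is well
defined. The proof works over any ground ring and uses no basis theorem, no splitting
theorem and no representation theory. The splitting homomorphism of the bigon and the
lift of the Reshetikhin--Turaev invariant are obtained as consequences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The bigon and the quantum coordinate ring}
Let $\cR$ be a commutative ring with an invertible element $q^{1/2}$. Building on work
of Bonahon and Wong \cite{BW}, L\^e \cite{Le} extended the Kauffman bracket skein
algebra of a surface to tangles whose endpoints lie over the boundary and carry signs.
The result is called the stated skein algebra. This paper concerns the stated skein
algebra $\SB$ of the bigon $\cB$, a disk with two boundary points removed. We reprove
the following theorem of Costantino and L\^e \cite[Theorem 1]{CL}.

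\begin{thm}[Theorem \ref{t.iso} and Propositions \ref{p.cop}--\ref{p.R}]\label{t.main}
There is an algebra isomorphism $\phi:\SB\to\OSL$ which sends the four stated arcs
crossing the bigon to the generators $a,b,c,d$. The geometric coproduct, counit,
antipode and co-$R$-matrix of $\SB$ are well defined, and with these operations $\phi$
is an isomorphism of dual quasitriangular Hopf algebras.
\end{thm}

The idea is to write down $\phi$ on all diagrams at once. A crossingless diagram
consists of loops, arcs which return to the edge they started from, and arcs which
cross the bigon. We replace each component of the first two kinds by a scalar and each
component of the third kind by one of $a,b,c,d$, and we multiply. Only one defining
relation of $\SB$ then needs to be checked. Since $\phi$ has an evident inverse, we
never have to prove that a family of skeins is linearly independent.

\subsection{The Reshetikhin--Turaev invariant}
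On the way to the coproduct we also recover \cite[Theorem 2]{CL}.

\begin{thm}[Corollary \ref{c.RT}]
The counit of a stated tangle in the bigon is the corresponding matrix entry of its
Reshetikhin--Turaev operator.
\end{thm}

\subsection{Related results}
A presentation of the algebra $\SB$ first appeared in \cite[Theorem 4.1]{Le}. The Hopf
algebra was identified in \cite{CL} and independently by Korinman and Quesney
\cite{KQ}. Both proofs rest on two theorems of \cite{Le}: the basis theorem, proved
with the diamond lemma, and the splitting theorem. The proof in \cite{CL} also uses the
height exchange relations and a family of inversion maps along an edge. L\^e and Sikora
\cite[Theorem 6.3]{LS} proved the analogue for $\mathrm{SL}(n)$, after constructing the
splitting homomorphism and computing the algebra of the monogon. Broader settings for
the theorem are provided by internal skein algebras \cite{Ha} and by quantum holonomy
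\cite{Fa}.

Two earlier arguments are closest to ours. For $\mathrm{SL}(3)$, Higgins \cite{Hi}
already proves the isomorphism by defining a map from diagrams to the quantum group and
checking the relations. His map cuts a diagram in two and applies the counit to one
piece, so the counit of the skein algebra has to be constructed first. Bonahon and Wong
\cite[Section 4]{BW} define a scalar invariant of stated tangles in the bigon by
treating crossingless diagrams first and then resolving crossings. Our map is a
noncommutative version of theirs, and the half twist in Lemma \ref{l.planar} is also
used by them. The matrix form \eqref{e.O} of the relations of $\OSL$ is used in
\cite{CL} and goes back to Dubois-Violette and Launer \cite{DL}.

What we add is that the product formula can be verified directly from the defining
relations, before anything else is known about $\SB$. This removes all the
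prerequisites listed above. We use only Reidemeister's theorem for framed tangles, the
invariance of the Kauffman bracket under the framed Reidemeister moves \cite{Kau,Tu},
and the definition of the Hopf algebra $\OSL$. The argument is specific to
$\mathrm{SL}(2)$, and we do not treat the results of \cite{CL} on other surfaces.

\section{The stated skein algebra of the bigon}
In this section we recall the definitions and rewrite the boundary relations in matrix
form.

\subsection{Notations}
Rows and columns of $2\times2$ matrices are indexed by $+,-$ in this order, and
$\bar\mu=-\mu$. Put
\[
C=\begin{pmatrix}0&q^{-1/2}\\-q^{-5/2}&0\end{pmatrix},\qquad
U=-q^3C=\begin{pmatrix}0&-q^{5/2}\\q^{1/2}&0\end{pmatrix},\qquad
\kappa=-q^2-q^{-2}.
\]
Then
\begin{equation}\label{e.CU}
U=C^{-1},\qquad \sum_{\mu,\nu}C_{\mu\nu}U_{\mu\nu}=\kappa .
\end{equation}

\subsection{The quantum coordinate ring}
The algebra $\cO=\OSL$ is generated over $\cR$ by the entries of
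$A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, subject to
\begin{equation}\label{e.O}
A^tCA=C,\qquad AUA^t=U .
\end{equation}
Written out, these two equations are
\begin{align*}
ca&=q^2ac,& db&=q^2bd,& ad-q^{-2}cb&=1,& da-q^2bc&=1,\\
ba&=q^2ab,& dc&=q^2cd,& ad-q^{-2}bc&=1,& da-q^2cb&=1.
\end{align*}
The third column gives $bc=cb$, so this is the usual presentation. The Hopf algebra
structure is
\[
\Delta(A_{\nu\mu})=\sum_\eta A_{\nu\eta}\ot A_{\eta\mu},\qquad
\epsilon(A_{\nu\mu})=\delta_{\nu\mu},\qquad
S(A)=\begin{pmatrix}d&-q^2b\\-q^{-2}c&a\end{pmatrix},
\]
see \cite{Kas}. The co-$R$-matrix is recalled in Subsection \ref{s.R}.

\subsection{Tangles and defining relations}
We take $\cB=[0,1]\times\mathbb R$, with left edge $e_l$ and right edge $e_r$.
Directions in $\cB$ are named by the points of the compass. The positive direction of
the boundary is north on $e_r$ and south on $e_l$. The words \emph{higher} and
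\emph{lower} refer to the last coordinate of $\cB\times(0,1)$, the height.

A \emph{tangle} is a compact, framed, unoriented $1$-manifold properly embedded in
$\cB\times(0,1)$, whose framing is vertical at the endpoints and whose endpoints over
each edge have distinct heights. Isotopies preserve these conditions. The tangle is
\emph{stated} if each endpoint carries a sign. We draw tangles by diagrams with
vertical framing, recording the height order on each edge.

Consider two endpoints of a diagram $D$ which are adjacent on an edge and consecutive
in height, and fix the states of all other endpoints. Write $D_{\mu\nu}$ for $D$ with
state $\mu$ at the higher point and $\nu$ at the lower one. Write $D^\vee$ for the
diagram obtained by joining the two points and pushing the join off the edge. If the
two points bound a small arc $\gamma$ and $E$ is the rest of the diagram, we write
$E\cup\gamma_{\mu\nu}$ for $D_{\mu\nu}$.

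The module $\SB$ is generated by isotopy classes of stated tangles, subject to
\begin{gather}
X=q\,X_0+q^{-1}X_\infty,\qquad E\cup\bigcirc=\kappa E,\label{e.K}\\
E\cup\gamma_{+-}=q^{-1/2}E,\qquad E\cup\gamma_{++}=E\cup\gamma_{--}=0,\label{e.arc0}\\
D_{-+}=q^2D_{+-}+q^{-1/2}D^\vee.\label{e.ord0}
\end{gather}
In \eqref{e.K}, the diagram $X$ has a crossing whose overpass runs from northwest to
southeast. It is replaced by two horizontal strands in $X_0$ and by
${\supset}\,{\subset}$ in $X_\infty$. The symbol $\bigcirc$ is a trivial loop. In
\eqref{e.arc0} and \eqref{e.ord0}, the higher point follows the lower one in the
positive direction of the edge. The product $xy$ is obtained by placing $x$ higher
than $y$.

\subsection{Standard diagrams}
Call a diagram \emph{standard} if the heights increase northward on both edges. The
product $xy$ of two standard diagrams is the standard diagram obtained by drawing $x$
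to the north of $y$. To each edge we attach a matrix $K$:
\[
K=C\ \text{ for } e_r,\qquad K=U\ \text{ for } e_l .
\]

\begin{lemma}\label{l.planar}
The module $\SB$ is presented by the planar isotopy classes of stated standard
diagrams, subject to \eqref{e.K} and, on each edge, to
\begin{align}
E\cup\gamma_{\mu\nu}&=K_{\mu\nu}\,E,\label{e.arc}\\
D^\vee&=\sum_{\mu,\nu}(K^{-1})_{\mu\nu}\,D_{\mu\nu}.\label{e.join}
\end{align}
\end{lemma}

\begin{proof}
The positions of the endpoints with a given height order form a convex set. We may
therefore slide the endpoints to standard position and keep them there during
isotopies. Two standard diagrams then represent the same tangle exactly when they
differ by planar isotopy and framed Reidemeister moves, and these moves follow from
\eqref{e.K}. The two endpoints in a boundary relation are consecutive in height, so
they can be slid together. It thus suffices to impose the boundary relations on
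diagrams which are standard apart from the relative position of these two points.

Relation \eqref{e.ord0} reads $D^\vee=\sum U_{\mu\nu}D_{\mu\nu}$. Applied to a small
arc it gives
\[
E\cup\gamma_{-+}=(q^{3/2}+q^{-1/2}\kappa)E=-q^{-5/2}E .
\]
So \eqref{e.arc0} may be replaced by $E\cup\gamma_{\mu\nu}=C_{\mu\nu}E$ for all
$\mu,\nu$. This settles the right edge.

On the left edge the same two relations concern diagrams $\widetilde D_{\mu\nu}$ in
which the southern point of the pair is the higher one. Let $D$ be the standard diagram
with the same underlying picture. Sliding the two points of $\widetilde D$ past each
other creates a crossing whose overpass runs from northwest to southeast. Hence
\[
\widetilde D_{\mu\nu}=q\,D_{\mu\nu}+q^{-1}\,D^\vee\cup\gamma_{\mu\nu}.
\]
For $D=E\cup\gamma$ the right side is
$(q+q^{-1}\kappa)\,E\cup\gamma_{\mu\nu}=-q^{-3}E\cup\gamma_{\mu\nu}$, so the arc
relation becomes \eqref{e.arc} with $K=-q^3C=U$. Given this, the relation
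$D^\vee=\sum U_{\mu\nu}\widetilde D_{\mu\nu}$ becomes
\[
D^\vee=q\sum U_{\mu\nu}D_{\mu\nu}+q^{-1}(q^5+q)D^\vee .
\]
This is equivalent to $D^\vee=-q^{-3}\sum U_{\mu\nu}D_{\mu\nu}=\sum C_{\mu\nu}D_{\mu\nu}$,
which is \eqref{e.join}.
\end{proof}

From now on all diagrams are standard, and states are listed from north to south.

\section{The algebra isomorphism}
In this section we define $\phi$ by a product formula and exhibit its inverse.

\subsection{Weights}
A component of a crossingless diagram is a loop, a \emph{returning arc} with both ends
on one edge, or a \emph{through arc} joining the two edges. In a stated diagram we give
the components the following weights in $\cO$.
\begin{center}
\begin{tabular}{l|c}
component&weight\\ \hline
loop&$\kappa$\\
returning arc on $e_r$ with states $\mu,\nu$&$C_{\mu\nu}$\\
returning arc on $e_l$ with states $\mu,\nu$&$U_{\mu\nu}$\\
through arc with left state $\nu$ and right state $\mu$&$A_{\nu\mu}$
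\end{tabular}
\end{center}
Let $\phi(D)$ be the product of the weights of the components of $D$, where the through
arcs are taken from north to south. Let $\alpha_{\nu\mu}$ be the diagram consisting of
one through arc with left state $\nu$ and right state $\mu$, so that
$\phi(\alpha_{\nu\mu})=A_{\nu\mu}$.

\subsection{Invariance and bijectivity}

\begin{theorem}\label{t.iso}
The map $\phi$ induces an algebra isomorphism $\SB\to\cO$.
\end{theorem}

\begin{proof}
Extend $\phi$ to all stated diagrams by resolving every crossing according to
\eqref{e.K}. By construction it respects \eqref{e.K} and \eqref{e.arc}. By Lemma
\ref{l.planar}, it descends to $\SB$ once we show that
\begin{equation}\label{e.check}
\sum_{\mu,\nu}(K^{-1})_{\mu\nu}\,\phi(D_{\mu\nu})=\phi(D^\vee)
\end{equation}
for crossingless $D$. Let $p$ and $p'$ be the adjacent endpoints being joined, with $p$
to the north. If one of them lies on a returning arc which encloses the other, then the
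other lies on a returning arc heading the same way. So the following cases are
exhaustive.

\smallskip\noindent
\textbf{Case 1:} \emph{$p$ and $p'$ are the ends of one arc.} In $D^\vee$ this arc
becomes a loop, and $\sum(K^{-1})_{\mu\nu}K_{\mu\nu}=\kappa$ by \eqref{e.CU}.

\smallskip\noindent
\textbf{Case 2:} \emph{$p$ is the southern end of a returning arc, or $p'$ is the
northern end of one.} Suppose the former. Call the arc $\beta$, and let $\lambda$ be the
state of its northern end $p''$. Since
$\sum_\mu K_{\lambda\mu}(K^{-1})_{\mu\nu}=\delta_{\lambda\nu}$, the left side of
\eqref{e.check} is the value of $\phi$ on $D\setminus\beta$ with state $\lambda$ at
$p'$. The diagram $D^\vee$ is obtained from this one by moving the endpoint $p'$ to
$p''$. The endpoint passes only returning arcs enclosed by $\beta$, so neither the
weights nor the order of the through arcs change. The other possibility is treated in
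the same way, using $\sum_\nu(K^{-1})_{\mu\nu}K_{\nu\lambda}=\delta_{\mu\lambda}$.

\smallskip\noindent
\textbf{Case 3:} \emph{$p$ and $p'$ lie on through arcs.} The weights of these arcs are
consecutive factors of $\phi(D_{\mu\nu})$. In $D^\vee$ they merge into a returning arc
on the opposite edge, with states $\eta,\eta'$ say. For $p,p'$ on $e_r$ and on $e_l$
respectively, we need
\[
\sum_{\mu,\nu}U_{\mu\nu}A_{\eta\mu}A_{\eta'\nu}=U_{\eta\eta'},\qquad
\sum_{\mu,\nu}C_{\mu\nu}A_{\mu\eta}A_{\nu\eta'}=C_{\eta\eta'} .
\]
These are the relations \eqref{e.O}.

\smallskip
Thus $\phi$ is well defined on $\SB$. It is an algebra homomorphism because $xy$ is $x$
drawn to the north of $y$.

Now apply \eqref{e.join} and then \eqref{e.arc} to two parallel through arcs. This
shows that the two identities of Case 3 hold in $\SB$ with $\alpha$ in place of $A$.
Hence there is an algebra homomorphism $\psi:\cO\to\SB$ with
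$\psi(A_{\nu\mu})=\alpha_{\nu\mu}$, and $\phi\psi=\mathrm{id}$. Removing the loops and
returning arcs of a crossingless diagram $D$ by \eqref{e.K} and \eqref{e.arc},
innermost first, gives $D=\psi\phi(D)$. So $\psi$ is the inverse of $\phi$.
\end{proof}

\section{Dual quasitriangular Hopf algebra structure}
We identify $\SB$ with $\cO$ through $\phi$, so that $\Delta$, $\epsilon$ and $S$ are
already defined on $\SB$. We evaluate them on diagrams and find the geometric formulas
which serve as definitions in \cite{CL}. In particular, those formulas give
well-defined maps. We then treat the co-$R$-matrix.

\subsection{Composition of diagrams}
Let $D$ be an unstated diagram with $l$ left and $k$ right endpoints. Its stated
versions form a $2^l\times2^k$ matrix $[D]$ over $\cO$, with rows indexed by the left
states and columns by the right states. Let $Z(D)=\epsilon[D]$, a matrix over $\cR$.
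Write $D\circ D'$ for $D$ glued to the left of $D'$, and $I_k$ for $k$ parallel through
arcs. The matrix $[I_k]$ has entries $A_{\nu_1\mu_1}\cdots A_{\nu_k\mu_k}$, so $Z(I_k)$
is the identity.

\begin{lemma}\label{l.comp}
One has $[D\circ D']=[D]\,Z(D')=Z(D)\,[D']$.
\end{lemma}

\begin{proof}
We claim that for each $D'$ there is a matrix $z$ over $\cR$ with $[D\circ D']=[D]z$
for all $D$. Suppose first that $D'$ is crossingless and consists of through arcs and
one returning arc. The claim is then \eqref{e.arc} if that arc is on $e_r$, and
\eqref{e.join} if it is on $e_l$. The claim is stable under composition, and every
crossingless diagram is a composite of such pieces. The general case follows by
resolving the crossings of $D'$. Taking $D=I_k$ and applying $\epsilon$ gives
$z=Z(D')$. The same argument with the edges exchanged gives $[D\circ D']=Z(D)[D']$.
\end{proof}

In the normalization of \cite[Section 5]{CL}, the Reshetikhin--Turaev invariant is
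characterized by the following properties. It sends $I_k$ to the identity, composition
to the matrix product, and juxtaposition to the tensor product. It satisfies
\eqref{e.K}. It sends $\subset$ to the row vector $(C_{\mu\nu})$ and $\supset$ to the
column vector $(U_{\mu\nu})$.

\begin{corollary}\label{c.RT}
The matrix $Z(D)$ is the Reshetikhin--Turaev invariant of $D$.
\end{corollary}

\begin{proof}
Applying $\epsilon$ to Lemma \ref{l.comp} gives $Z(D\circ D')=Z(D)Z(D')$. The other
properties follow from Lemma \ref{l.planar}, as $\epsilon$ is an algebra homomorphism.
\end{proof}

\subsection{Coproduct}
The geometric coproduct cuts a stated tangle along the vertical middle line of $\cB$
and sums over all matching states at the cut points. The cut points are required to
have distinct heights and vertical framing. Sliding them along the line changes each
half by an isotopy, so we may assume that both halves are standard. The next
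proposition therefore says that the geometric coproduct is $\Delta$.

\begin{proposition}\label{p.cop}
One has
$\Delta\big([D\circ D']_{\vec\nu\vec\mu}\big)
=\sum_{\vec\eta}\,[D]_{\vec\nu\vec\eta}\ot[D']_{\vec\eta\vec\mu}$.
\end{proposition}

\begin{proof}
For $D=D'=I_k$ this holds because $\Delta$ is multiplicative. Multiply that identity by
the scalar matrices $Z(D)$ on the left and $Z(D')$ on the right. By Lemma \ref{l.comp}
we have $Z(D)[I_k]=[D]$, $[I_k]Z(D')=[D']$ and $Z(D)[I_k]Z(D')=[D\circ D']$.
\end{proof}

The rotation of $\cB$ by $180^\circ$ induces an algebra involution of $\SB$ which sends
$\alpha_{\nu\mu}$ to $\alpha_{\mu\nu}$. It therefore fixes $a,d$ and exchanges $b,c$,
and one sees on these generators that it reverses the coproduct.

\subsection{Counit}
Put $C(\mu)=C_{\bar\mu\mu}$, so that
\[
C(\mu)\,U_{\mu\bar\mu}=1,\qquad C(+)C(-)=-q^{-3}.
\]
For a stated diagram $x$, let $C_r(x)$ and $C_l(x)$ be the products of the $C(\mu)$
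over its right states and over its left states.

Regard the monogon as $\cM=\cB\setminus e_r$. Its stated skein algebra $\cS(\cM)$ is
defined by the same relations, and they reduce every diagram to a multiple of the empty
one. The composite $\cR\to\cS(\cM)\to\SB\xrightarrow{\epsilon}\cR$ is the identity.
Hence $\cS(\cM)=\cR$, and the value of a diagram in $\cM$ can be computed in $\SB$.

Let $x^\flat$ be the diagram in $\cM$ obtained by leading the right ends of $x$ in
parallel around the south side of $x$ to the left edge, and changing the signs of their
states.

\begin{proposition}\label{p.counit}
One has $\epsilon(x)=C_r(x)\,x^\flat$.
\end{proposition}

\begin{proof}
Let $x=[D]_{\vec\nu\vec\mu}$ with $\vec\mu=(\mu_1,\dots,\mu_k)$. The diagram underlying
$x^\flat$ is $(D\,I_k)\circ N$, where $N$ consists of $k$ nested returning arcs on
$e_l$. Its states are $\vec\nu,\bar\mu_k,\dots,\bar\mu_1$. By Lemma \ref{l.comp},
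\[
x^\flat=\sum_{\vec\lambda}Z(D)_{\vec\nu\vec\lambda}\prod_iU_{\lambda_i\bar\mu_i}
=Z(D)_{\vec\nu\vec\mu}\prod_iU_{\mu_i\bar\mu_i}=\epsilon(x)\,C_r(x)^{-1}.\qedhere
\]
\end{proof}

\subsection{Antipode}
Let $x^*$ be the standard diagram obtained by turning the picture of $x$ through
$180^\circ$ and changing the signs of all states.

\begin{proposition}\label{p.S}
One has $S(x)=C_r(x)\,C_l(x)^{-1}\,x^*$.
\end{proposition}

\begin{proof}
Turning the picture commutes with resolving crossings, so we may assume that $x$ is
crossingless. The turn reverses the order of the through arcs, and $S$ reverses
products. By the product formula it is enough to treat a single component. For a loop,
or a returning arc with equal states, there is nothing to prove. A returning arc with
states $\mu,\bar\mu$ goes to a returning arc with the same states on the other edge,
and the formula reads $C_{\mu\bar\mu}=-q^{-3}U_{\mu\bar\mu}$. For a through arc it
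reads $S(A_{\nu\mu})=C(\mu)C(\nu)^{-1}A_{\bar\mu\bar\nu}$, which is the definition
of $S$.
\end{proof}

\subsection{Co-$R$-matrix}\label{s.R}
Write $\Delta(x)=\sum x'\ot x''$. A \emph{co-$R$-matrix} is a linear form $\rho$ on
$\cO\ot\cO$ which has a convolution inverse and satisfies
\begin{align}
\sum\rho(x'\ot y')\,x''y''&=\sum y'x'\,\rho(x''\ot y''),\label{e.R1}\\
\rho(xy\ot z)&=\sum\rho(x\ot z')\,\rho(y\ot z''),\label{e.R2}\\
\rho(x\ot yz)&=\sum\rho(x'\ot z)\,\rho(x''\ot y).\label{e.R3}
\end{align}
It is determined by its values on pairs of generators. For the standard co-$R$-matrix
of $\cO$ these are
\begin{equation}\label{e.R0}
\begin{gathered}
\rho(a\ot a)=\rho(d\ot d)=q,\qquad \rho(a\ot d)=\rho(d\ot a)=q^{-1},\\
\rho(b\ot c)=q-q^{-3},
\end{gathered}
\end{equation}
and zero on the other pairs.

For stated diagrams $x$ and $y$, draw $x$ in a band from southwest to northeast and $y$
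in a band from northwest to southeast, with $y$ passing over $x$. Call the resulting
standard diagram $x\times y$. Define $x\mathbin{\bar\times}y$ by exchanging the
directions of the two bands, with $y$ still passing over $x$. A relation of Lemma
\ref{l.planar} in $x$ or $y$ gives a relation of the same kind in these diagrams. So
both operations are bilinear maps on $\SB$.

\begin{proposition}\label{p.R}
The form $\rho(x\ot y)=\epsilon(x\times y)$ is the standard co-$R$-matrix of $\cO$. Its
inverse is $\bar\rho(x\ot y)=\epsilon(x\mathbin{\bar\times}y)$.
\end{proposition}

\begin{proof}
Each axiom comes from Proposition \ref{p.cop}. Cutting $x\times y$ to the right or to
the left of the place where the bands cross gives
\[
\Delta(x\times y)=\sum(x'\times y')\ot x''y''=\sum y'x'\ot(x''\times y'').
\]
By the counit axiom, both sides of \eqref{e.R1} equal $x\times y$. With three bands,
cutting between the two band crossings gives
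\begin{align*}
\Delta(xy\times z)&=\sum(x'\times z')\,y'\ot x''\,(y''\times z''),\\
\Delta(x\times yz)&=\sum y'\,(x'\times z')\ot(x''\times y'')\,z''.
\end{align*}
Applying $\epsilon\ot\epsilon$ yields \eqref{e.R2} and \eqref{e.R3}. In the diagram
$yx$, push the band of $y$ over that of $x$ so that they cross twice. Cutting between
the two crossings and applying $\epsilon\ot\epsilon$ gives
$\sum\rho(x'\ot y')\bar\rho(x''\ot y'')=\epsilon(x)\epsilon(y)$. Starting from $xy$
gives the same identity with $\rho$ and $\bar\rho$ exchanged. Thus $\rho$ is a
co-$R$-matrix with inverse $\bar\rho$.

Finally, $\alpha_{\nu\mu}\times\alpha_{\eta\lambda}$ is a single crossing, with left
states $\eta,\nu$ and right states $\mu,\lambda$. By \eqref{e.K},
\[
\rho(A_{\nu\mu}\ot A_{\eta\lambda})
=q\,\delta_{\eta\mu}\delta_{\nu\lambda}+q^{-1}U_{\eta\nu}C_{\mu\lambda}.
\]
This gives the values \eqref{e.R0}, and zero on the other pairs.
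\end{proof}

This completes the proof of Theorem \ref{t.main}.

\end{document}
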